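\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\PM}{\mathbb{P}_{\mathrm{MST}_0}}

\begin{document}
\title{Random minimum spanning trees and linear equations mod 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of a complete graph independent uniform weights and select the minimum-weight spanning tree (MST). Babson, Duchin, Iseli, Poggi-Corradini, Thurston, and Tucker-Foltz proved that the most likely labeled trees are exactly the stars and the least likely are exactly the paths. We give a short, self-contained proof of this theorem and of the stronger path rotation inequality behind it. The argument rests on the fact that a system $Mx=c$ over $\F_2$ has no more solutions than $Mx=0$. We also give short proofs of their two general theorems on product measures.
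\end{abstract}

\section{Introduction}

Random MST does not treat all spanning trees of $K_n$ equally. A tree is selected when every edge outside it is heavier than all the edges on the tree path between its endpoints, so trees with short paths should be favored. Babson et al.\ \cite{models} made this precise: stars maximize the probability of selection, and paths minimize it. They deduce this from an inequality for a move called \emph{path rotation}, which takes two groups of branches attached at one end of a path and separates them to opposite ends.

The mechanism can already be seen in $K_5$. Take a path $v_1v_2v_3$ with edges $e=v_1v_2$ and $\bar e=v_2v_3$. Attaching two leaves $a,b$ at $v_1$ gives a tree of probability $127/15120$, and moving $b$ to $v_3$ lowers this to $113/15120$ \cite[Appendix A]{models}. For the first tree to be selected, $av_2$ and $bv_2$ must both be heavier than $e$. For the second, $av_2$ must be heavier than $e$ and $bv_2$ heavier than $\bar e$. Now suppose we are told the two weights on $\{e,\bar e\}$, but not which is which. The two requirements of the first tree favor the same assignment, while those of the second can contradict each other.

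For a longer path there is one unknown bit for each pair of mirror-image edges. We will see that the requirements are linear equations in these bits, and that before the rotation all of the equations are homogeneous.

\subsection{Summary of contributions}

\begin{itemize}
\item \emph{Ordinary MST} has i.i.d.\ edge weights. (\S\ref{sec:ordinary})
\end{itemize}

Our main purpose is to reprove the theorem on stars and paths \cite[Theorem 3.13]{models}, including its equality cases, together with the strict path rotation inequality \cite[Theorem 3.12]{models}. These are Theorems~\ref{thm:main} and~\ref{thm:rotation} below. The original argument follows Kruskal's algorithm one edge at a time, maintaining a state vector with five kinds of entries by a page-long procedure that is verified by induction. Lemma~\ref{lem:fold} replaces all of this, and the proof uses no outside results.

\begin{itemize}
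\item \emph{Arbitrary product measures} have independent weights with possibly different laws. (\S\ref{sec:product})
\end{itemize}

In a separate section, not needed for the main theorem, we reprove the representation of product measures by words of bounded length and the upper bound on the dimension of the permutation locus \cite[Theorems 5.4 and 5.13]{models}. For $m\ge2$ variables, our proof also lowers the bound on the number of atoms per variable from $m!$ to $\lfloor e(m-1)!\rfloor$.

\subsection{Related work}

The statement about stars and paths appears on a 2006 DIMACS project page \cite{dimacs}, but the only proof known to us is in \cite{models}. Our proof keeps several ideas from that paper: the reduction to path rotations, the ``folding'' that forgets the order within each mirror pair, the matching of edges between the two trees, and the ordering that shows strictness. The new step is to recognize the folded problem as a linear system, which lets us compare the two probabilities without computing either one.

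Path rotation is the inverse of the generalized tree shift of Csikv\'ari \cite{csikvari}, who used it to show that stars and paths are extremal for many graph parameters. Our comparison of linear systems can be viewed as a zero-temperature case of the Griffiths inequalities for ferromagnets \cite{griffiths,kelly-sherman}. Treating the order within a pair of values as a spin is also familiar from cluster swapping \cite{sheffield}. For related questions about random MST, see Tapp \cite{tapp} on grids, Gupta \cite{gupta} on edge correlations, and Makowiec \cite{makowiec} on the probability of containing a fixed forest.

For product measures, Turvey \cite{turvey} recently proved that the dimension bound is attained, and gave a second proof of the bound using Lyndon factorization and a theorem of Radford \cite{radford}. We use the same coordinates and shuffle identities as Turvey, but replace those two tools by an induction on the position of one symbol. Our reduction to finite supports is an application of Richter's theorem \cite{richter}, whose standard proof we include.

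\section{Preliminaries}

We identify trees and paths with their edge sets when convenient. The edges of $K_n$ receive independent weights $w(e)$, uniform on $[0,1]$, and we discard the null event that two weights agree. Write $\PM(T)$ for the probability that $T$ is the minimum spanning tree. By symmetry, isomorphic trees have equal probability. For an edge $f\notin T$, let $Q_T(f)$ be the path in $T$ joining the endpoints of $f$. We recall a classical fact.

\begin{lemma}[Cycle criterion]\label{lem:cycle}
A spanning tree $T$ has minimum weight if and only if
\[
w(e)<w(f)\qquad\text{for all } f\notin T \text{ and } e\in Q_T(f).
\]
In that case it is the only minimum spanning tree.
\end{lemma}

\begin{proof}
If one of the inequalities fails, exchanging $e$ for $f$ gives a lighter tree. Suppose they all hold, and let $T_0$ be a minimum spanning tree. If $T_0$ contained an edge $f\notin T$, some edge of $Q_T(f)$ would reconnect $T_0\setminus f$ at a lower cost. So $T_0\subseteq T$, and hence $T_0=T$.
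\end{proof}

\section{Ordinary MST}\label{sec:ordinary}

\subsection{Statement and main application}

\begin{definition}[Path rotation]
Let $T$ be a spanning tree of $K_n$ containing a path $P=v_1\cdots v_\ell$, with $\ell\ge2$, such that $v_2,\dots,v_\ell$ meet no other edges of $T$. Suppose the vertices off $P$ are partitioned into nonempty sets $L$ and $R$, with no edge of $T$ between them. The \emph{path rotation} of $T$ is the spanning tree $T'$ in which each edge $uv_1\in T$ with $u\in R$ is replaced by $uv_\ell$ (Figure~\ref{fig:rotation}).
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[blob/.style={draw,circle,minimum size=7mm}]
\node[blob] (L) at (-1,.6) {$L$};
\node[blob] (R) at (-1,-.6) {$R$};
\draw (L)--(0,0)--(R);
\draw (0,0)--(3,0);
\foreach \x in {0,1,2,3} \fill (\x,0) circle (2pt);
\node[below] at (0.1,-.1) {$v_1$};
\node[below] at (3,-.1) {$v_\ell$};
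\node at (1.5,.7) {$T$};
\begin{scope}[xshift=6.5cm]
\node[blob] (L2) at (-1.1,0) {$L$};
\node[blob] (R2) at (4.1,0) {$R$};
\draw (L2)--(R2);
\foreach \x in {0,1,2,3} \fill (\x,0) circle (2pt);
\node[below] at (0,-.1) {$v_1$};
\node[below] at (3,-.1) {$v_\ell$};
\node at (1.5,.7) {$T'$};
\end{scope}
\end{tikzpicture}
\caption{A path rotation. Each of $L$ and $R$ may consist of several branches.}
\label{fig:rotation}
\end{figure}

\begin{theorem}[Path rotation inequality]\label{thm:rotation}
Every path rotation satisfies $\PM(T)>\PM(T')$.
\end{theorem}

We prove this in \S\ref{sub:proof}, after showing how it gives the main theorem.

\begin{theorem}[Stars and paths]\label{thm:main}
Let $T_\star$ be a spanning star and $T_P$ a spanning path of $K_n$. Every spanning tree $T$ satisfies
\[
\PM(T_\star)\ge\PM(T)\ge\PM(T_P).
\]
The first inequality is an equality exactly when $T$ is a star, and the second exactly when $T$ is a path.
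\end{theorem}

\begin{proof}
In a tree that is not a path, walk from a leaf to the first vertex $v_1$ of degree at least three. Take $P$ to be this walk in reverse, and divide the other branches at $v_1$ into two nonempty groups $L$ and $R$. The rotation gives a strictly less likely tree.

A tree that is not a star has an edge $v_1v_2$ with neither endpoint a leaf. It is therefore the result of a rotation with $\ell=2$, where $L$ and $R$ are the remaining vertices on the two sides of this edge. So some tree is strictly more likely.

Thus only paths can attain the minimum, and only stars can attain the maximum. Since all paths are equally likely, as are all stars, the theorem follows.
\end{proof}

\subsection{Folding}

Let $E$ be a finite set carrying independent uniform weights $w(e)$ and an involution $e\mapsto\bar e$. Call $e$ \emph{fixed} if $\bar e=e$, and designate one member of every other pair $\{e,\bar e\}$ as \emph{left}. We consider three types of conditions on the weights:
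\begin{itemize}
\item[(A)] any condition that depends only on the unordered sets $\{w(e),w(\bar e)\}$, $e\in E$;
\item[(B)] ``$w(e)<w(f)$ and $w(\bar e)<w(\bar f)$,'' where $e$ and $f$ are distinct left elements;
\item[(C)] ``$w(e)<w(f)$,'' where $e$ is left and $f$ is fixed.
\end{itemize}
To \emph{reflect} a condition of type (C) is to replace it by ``$w(\bar e)<w(f)$.''

\begin{lemma}[Folding inequality]\label{lem:fold}
Given a finite list of conditions of these types, reflecting some of those of type \textup{(C)} cannot increase the probability that the whole list is satisfied.
\end{lemma}

\begin{proof}
Condition on all the sets $\{w(e),w(\bar e)\}$. For each left $e$, put $x_e=0$ if $w(e)<w(\bar e)$ and $x_e=1$ otherwise. These bits determine the weights, and they are conditionally independent and uniform in $\F_2$. We express each condition in terms of them.

A condition of type (A) is constant, meaning true for all $x$ or false for all $x$.

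For type (B), let $a<a'$ be the weights on $\{e,\bar e\}$ and $b<b'$ the weights on $\{f,\bar f\}$. When $x_e=x_f$, the condition says that $a<b$ and $a'<b'$. When $x_e\ne x_f$, it says that $a<b'$ and $a'<b$, which is stronger because it forces $a<a'<b<b'$. So the condition is either constant or equivalent to $x_e+x_f=0$.

For type (C), if $w(f)$ lies between the two weights on $\{e,\bar e\}$, then the condition says $x_e=0$ and its reflection says $x_e=1$. Otherwise both are constant, with the same truth value.

If some constant condition is false, then neither list can be satisfied. If not, the original list is a linear system $Mx=0$, and the reflected list is a system $Mx=c$ with the same matrix. The solution set of the second is empty or a translate of the solution set of the first. This proves the inequality for the conditional probabilities, and we finish by averaging.
\end{proof}

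\subsection{Proof of the path rotation theorem}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
Put $\bar v_i=v_{\ell+1-i}$. Define an involution on the edges of $K_n$ by $\overline{v_iv_j}=\bar v_i\bar v_j$, with every edge that has an endpoint off $P$ being fixed. Call $v_iv_j$ left if $i+j<\ell+1$. This involution preserves $T$. We abbreviate $Q_T(f)$ to $Q(f)$.

\medskip\noindent\textbf{Part I: The conditions for $T$.}
Let $f\notin T$ be left or fixed, and split its path into
\[
S_f=Q(f)\cap\overline{Q(f)}\qquad\text{and}\qquad I_f=Q(f)\setminus S_f .
\]
We claim that every edge of $I_f$ is left. Indeed, the edges that $Q(f)$ shares with $P$, if any, form a segment $v_i\cdots v_j$ with $i<j$ and $i+j\le\ell+1$: either $f=v_iv_j$, or $f$ has an endpoint off $P$ and $i=1$. An edge of $Q(f)$ that is neither left nor fixed has the form $v_kv_{k+1}$ with $\ell/2<k<j$. Then $i\le\ell+1-j\le\ell-k<k$, so its mirror image $v_{\ell-k}v_{\ell-k+1}$ is in the segment too. Such edges therefore lie in $S_f$, as do the fixed edges of $Q(f)$, proving the claim.

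When $f$ is left, we have $Q(\bar f)=\overline{Q(f)}=S_f\cup\overline{I_f}$. So, for $f$ left or fixed, the requirements of Lemma~\ref{lem:cycle} at $f$ and $\bar f$ consist of
\begin{itemize}
\item the condition that $f$ and $\bar f$ are heavier than every edge of $S_f$, which has type (A);
\item one condition for each $e\in I_f$, of type (B) if $f$ is left and of type (C) if $f$ is fixed.
\end{itemize}
Letting $f$ vary, we obtain a list of conditions that is satisfied with probability $\PM(T)$.

\medskip\noindent\textbf{Part II: The conditions for $T'$.}
Let $\beta$ exchange the edges $uv_i$ and $u\bar v_i$ for all $u\in R$ and all $i$, and leave the other edges alone. Then $\beta(T)=T'$, and $w\circ\beta$ has the same law as $w$. By Lemma~\ref{lem:cycle}, the weights $w\circ\beta$ select $T'$ exactly when $w(e)<w(f)$ for every $f\notin T$ and every $e$ in
\[
\beta\bigl(Q_{T'}(\beta f)\bigr)=
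\begin{cases}
\overline{Q(f)} & \text{if $f$ joins $R$ to a vertex of $P$},\\
Q(f)\cup P & \text{if $f$ joins $R$ to $L$},\\
Q(f) & \text{otherwise.}
\end{cases}
\]
To check the first case, note that the path in $T$ from $u\in R$ to $v_j$ ends with $v_1\cdots v_j$, while the path in $T'$ from $u$ to $\bar v_j$ ends with $\bar v_1\cdots\bar v_j$, and $\beta$ matches their earlier edges. In the second case, the path in $T'$ must also cross all of $P$. In the third, $f$ has both or neither of its endpoints in $R$, and $\beta$ matches the two paths.

So the list for $T'$ comes from the list for $T$ in two steps. First, reflect the type (C) conditions belonging to the edges $f$ from $R$ to $P$. Second, add the requirement that every edge from $R$ to $L$ is heavier than every edge of $P$. Let $\mathcal E$ be the event that the list obtained after the first step is satisfied. By Lemma~\ref{lem:fold},
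\[
\PM(T)\ \ge\ \prob(\mathcal E)\ \ge\ \PM(T').
\]

\medskip\noindent\textbf{Part III: Strictness.}
Choose an edge $g$ from $R$ to $L$. With positive probability, the lightest edges are those of $T\setminus P$, followed by $g$, then the edges of $P$, and then all the others. In this case $\mathcal E$ holds: it only asks edges outside $T$ to be heavier than edges of $T$, and it compares $g$ only with $Q(g)\subseteq T\setminus P$. But the requirement added in the second step fails at $g$. Hence $\prob(\mathcal E)>\PM(T')$.
\end{proof}

\section{Arbitrary product measures}\label{sec:product}

\subsection{Coordinates on the permutation locus}

Independent real random variables $X_1,\dots,X_m$ are \emph{non-colliding} if they are almost surely distinct, or equivalently if no two of them share an atom. Their order is then a random permutation. The set of all laws of permutations that arise this way is the \emph{permutation locus} $P_m\subset\R^{m!}$.

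For a nonempty string $u=u_1\cdots u_k$ of distinct symbols from $\{1,\dots,m\}$, put
\[
q(u)=\prob(X_{u_1}<\dots<X_{u_k}).
\]
Call $u$ \emph{basic} if $k\ge2$ and its first symbol is its smallest. (These are the Lyndon words used in \cite{turvey}.) The number of basic strings is
\[
C(m)=\sum_{k=2}^m\binom mk(k-1)!.
\]

\begin{lemma}[Basic strings suffice]\label{lem:basic}
Every $q(u)$ is a polynomial in the values of $q$ on basic strings, and the polynomial depends only on $u$.
\end{lemma}

\begin{proof}
Induct on the length of $u$, and then on the position of its smallest symbol. If that symbol comes first, then $u$ is basic, or else $u$ has length one and $q(u)=1$. Otherwise write $u=yz$, where $z$ begins with the smallest symbol. Independence gives
\[
q(y)\,q(z)=\sum_s q(s),
\]
where $s$ runs over the interleavings of $y$ and $z$. One of these is $u$, and in every other one the smallest symbol occurs earlier than it does in $u$. Solve for $q(u)$ and apply the inductive hypothesis.
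\end{proof}

\subsection{Discrete product measures}

Suppose the $X_i$ have finite, disjoint supports. List all the atoms in increasing order, recording for each one the index of its variable and its mass. The result is a \emph{weighted word} in the sense of \cite{models}, and it determines the law of the permutation. Put
\[
N(m)=\sum_{j=0}^{m-1}\frac{(m-1)!}{j!}\le m!,
\]
so that $N(m)=\lfloor e(m-1)!\rfloor$ for $m\ge2$.

\begin{theorem}[Short words suffice]\label{thm:words}
Every point of $P_m$ is induced by non-colliding independent variables that take at most $N(m)$ values each, and hence by a weighted word of length at most $m\,N(m)$.
\end{theorem}

We need the following case of Richter's theorem \cite{richter}.

\begin{lemma}[Means are finite averages]\label{lem:richter}
Let $\Phi\colon\R\to\R^d$ be bounded and Borel, and let $X$ lie almost surely in a Borel set $A$. Then $p=\mathbb E\,\Phi(X)$ is a convex combination of at most $d+1$ points of $\Phi(A)$.
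\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, every point in the convex hull of a subset of $\R^d$ is a convex combination of at most $d+1$ of its points. So it is enough to show that $p$ is in the convex hull of $\Phi(A)$. Shrink $A$, keeping $\prob(X\in A)=1$, so that the affine span $H$ of $\Phi(A)$ has the least possible dimension. Then $p\in H$. If $p$ were outside the convex hull, a separating hyperplane would give a nonconstant affine function $h$ on $H$ with $h(p)=0$ and $h\ge0$ on $\Phi(A)$. Since $h(\Phi(X))$ has mean zero, it would vanish almost surely, contradicting the minimality of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
We replace the variables one at a time, leaving the others unchanged. By relabeling, it is enough to treat $X_1$. There are $N(m)-1$ basic strings containing the symbol $1$, each of the form $u=1u_2\cdots u_k$. For these, put
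\[
\Phi_u(x)=\prob(x<X_{u_2}<\dots<X_{u_k}),\qquad\text{so that}\qquad q(u)=\mathbb E\,\Phi_u(X_1).
\]
Let $A$ be the complement of the countable set of atoms of $X_2,\dots,X_m$. Non-collision gives $\prob(X_1\in A)=1$. By Lemma~\ref{lem:richter}, we can replace $X_1$ by an independent variable supported on at most $N(m)$ points of $A$ without changing any of these $q(u)$. The new family is non-colliding, and the other basic strings do not involve $X_1$. By Lemma~\ref{lem:basic}, the law of the permutation is unchanged.
\end{proof}

\subsection{Dimension of \texorpdfstring{$P_m$}{Pm}}

We use the standard fact that the image of a semi-algebraic set under a polynomial map is semi-algebraic and has no larger dimension \cite[Proposition 2.2.7 and Theorem 2.8.8]{bcr}.

\begin{theorem}[Dimension bound]\label{thm:dimension}
The set $P_m$ is semi-algebraic, and $\dim P_m\le C(m)$.
\end{theorem}

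\begin{proof}
For a fixed word, the law of the permutation is a polynomial function of the masses, which range over a product of simplices. By Theorem~\ref{thm:words}, finitely many words cover $P_m$, so it is semi-algebraic. By Lemma~\ref{lem:basic}, it lies in the image of a polynomial map $\R^{C(m)}\to\R^{m!}$.
\end{proof}

\section{Final remarks}

We have seen that a path rotation lowers the probability of a tree for two reasons. It changes the right-hand side of a homogeneous linear system, and it adds requirements on the edges between $L$ and $R$. Little about the complete graph was needed. The same proof of Theorem~\ref{thm:rotation} works in any graph spanned by $T$ whose edge set is preserved by $e\mapsto\bar e$ and by $\beta$, provided that some edge joins $L$ to $R$. Without such an edge, it still gives the weak inequality.

For product measures, Turvey \cite{turvey} showed that $\lfloor e(m-1)!\rfloor$ atoms per variable reach a subset of $P_m$ of full dimension, and asked how many are needed to reach all of it. Theorem~\ref{thm:words} shows that the same number is enough. We have not determined the smallest number that suffices.

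\begin{thebibliography}{99}

\bibitem{models}
E.~Babson, M.~Duchin, A.~Iseli, P.~Poggi-Corradini, D.~Thurston, and J.~Tucker-Foltz.
Models of random spanning trees. arXiv:2407.20226, 2024.

\bibitem{bcr}
J.~Bochnak, M.~Coste, and M.-F.~Roy.
\emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{csikvari}
P.~Csikv\'ari.
On a poset of trees. \emph{Combinatorica}, 30:125--137, 2010.

\bibitem{dimacs}
DIMACS REU project page.
The random tree process, 2006.
\url{https://archive.reu.dimacs.rutgers.edu/2006/alexak/public_html/tree_process.html}.

\bibitem{griffiths}
R.~B.~Griffiths.
Correlations in Ising ferromagnets.~I. \emph{J. Math. Phys.}, 8:478--483, 1967.

\bibitem{gupta}
A.~Gupta.
Pairwise edge correlations in random minimum spanning trees: a universal bound and complete-graph negative correlation. arXiv:2608.06816, 2026.

\bibitem{kelly-sherman}
D.~G.~Kelly and S.~Sherman.
General Griffiths' inequalities on correlations in Ising ferromagnets. \emph{J. Math. Phys.}, 9:466--484, 1968.

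\bibitem{makowiec}
L.~Makowiec.
Fixed forests in the minimum spanning tree and cubic volume growth. arXiv:2608.10654, 2026.

\bibitem{radford}
D.~E.~Radford.
A natural ring basis for the shuffle algebra and an application to group schemes. \emph{J. Algebra}, 58:432--454, 1979.

\bibitem{richter}
H.~Richter.
Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. \emph{Bl. Deutsch. Ges. Versicherungsmath.}, 3:147--162, 1957.

\bibitem{sheffield}
S.~Sheffield.
\emph{Random Surfaces}. Ast\'erisque 304, 2005.

\bibitem{tapp}
K.~Tapp.
On the minimum spanning tree distribution in grids. arXiv:2401.17947, 2024.

\bibitem{turvey}
L.~Turvey.
Permutations from ranking independent random variables. arXiv:2610.11895, 2026.

\end{thebibliography}
\end{document}
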